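# Band counting and the loss of power-law correlations in nonequilibrium steady states of gapped quantum spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse spin correlation function is obtained exactly in the steady state left by a melting domain wall in isotropic $XY$ chains with nonuniform couplings and fields. For every reflectionless chain, it is given by a product of two Hankel determinants built from the single-particle spectrum. In a periodic chain with $N$ bands, it decays with distance $n$ as $n^{-N/2}$, with an explicit amplitude. The case $N=2$ proves the $1/n$ law found numerically by Lancaster and Godoy. Infinitely many gaps destroy the power law. In the extended phase of the Aubry-André chain, with Diophantine frequency and coupling $0<\lambda<1$, the correlations decay as $\exp[-(1+o(1))\ln^2 n/(2\ln\lambda^{-1})]$.

## I. Introduction

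Quantum quenches give access to stationary states of isolated many-body systems that have no counterpart in equilibrium [1]. Spin chains that map to free fermions [2] are a natural place to study such states, since their dynamics can be followed exactly. Spin correlations remain difficult even there, because they involve a number of fermion operators that grows with distance.

A domain wall is among the simplest initial states that generate a current. In the uniform isotropic $XY$ chain it spreads ballistically [3] and leaves behind a nonequilibrium steady state (NESS). The transverse correlations of this state decay as $n^{-1/2}$ and oscillate on the lattice scale [4,5].

Lancaster and Godoy [6] found that algebraic decay survives when a staggered field or a dimerized coupling opens a gap. They evaluated the relevant determinants numerically and fitted the decay to $1/n$. As they emphasized, the scalar Fisher-Hartwig formula does not apply, and using it anyway predicts an exponential factor that is not there. They suggested that the power law is tied to the doubling of the unit cell.

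More recently, Eisler [7] studied domain walls in chains with periodic hopping and found that each band contributes separately to the logarithmic growth of entanglement. That analysis uses the theorem of Basor, Ehrhardt and Virtanen on block Toeplitz determinants with jumps [8]. The theorem does not cover the transverse correlations, whose symbol has jump ratios with the excluded eigenvalue $-1$.

We consider the family of chains

$$
\hat H=-\sum_j J_j\left[\hat S^x_j\hat S^x_{j+1}+\hat S^y_j\hat S^y_{j+1}\right]+\sum_j b_j\hat S^z_j ,\tag{1}
$$

with $J_j$ and $b_j$ bounded and $\inf_j J_j>0$. Initially, the spins at $j\le0$ point up and the others point down. We show that the transverse correlation function in the NESS is governed by the partition function of a logarithmic gas confined to the single-particle spectrum. Each gap contributes a factor of roughly $n^{-1/2}$ once $n$ exceeds its inverse width. This settles the problem for all periodic chains. It also applies to quasiperiodic chains, which have no Toeplitz structure and show a different law of decay.

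The exact formula is derived in Sec. II. Section III extracts its long-distance behavior for the models of Ref. [6], for arbitrary period, and for infinitely many gaps. Section IV contains a discussion. The estimates on the logarithmic gas are proved in three appendices.

## II. Steady-state observables

### A. Fermion correlations

Up to a constant, the Jordan-Wigner transformation gives $\hat H=\sum\mathsf H_{jk}c_j^\dagger c_k$, where

$$
(\mathsf H\psi)_j=-a_j\psi_{j+1}-a_{j-1}\psi_{j-1}+b_j\psi_j,\qquad a_j=J_j/2 .\tag{2}
$$

We call the chain *reflectionless* if two conditions hold. First, the spectrum $\Sigma$ of $\mathsf H$ is purely absolutely continuous. Second, for almost every $E\in\Sigma$ there is a solution of $\mathsf H\psi=E\psi$ such that

$$
(\mathsf H-E-i0)^{-1}_{jk}=i\bar\psi_j\psi_k\quad(j\le k),\qquad 2a_j\,\mathrm{Im}(\bar\psi_j\psi_{j+1})=1 .\tag{3}
$$

This is the usual notion for Jacobi matrices [9]. Periodic chains are reflectionless, with $\psi$ the right-moving Bloch wave of unit flux.

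The state remains Gaussian, and $\langle c_k^\dagger c_j\rangle_t=(e^{-i\mathsf Ht}\chi e^{i\mathsf Ht})_{jk}$, where $\chi$ projects on $j\le0$. Since $[\mathsf H,\chi]$ has finite rank, this operator has a strong limit $P$ as $t\to\infty$ [10]. That limit defines the NESS. It projects on the right movers [9], and we recall the calculation to fix the normalization.

For finitely supported $f$, Plancherel's theorem gives

$$
\langle f,Pf\rangle=\lim_{\epsilon\downarrow0}\frac{\epsilon}{\pi}\int dE\,\|\chi w\|^2,\qquad w=(\mathsf H-E-i\epsilon)^{-1}\bar f .\tag{4}
$$

If $l_0\le0$ lies to the left of the support of $f$, then $\epsilon\sum_{l\le l_0}|w_l|^2=-a_{l_0}\mathrm{Im}(\bar w_{l_0}w_{l_0+1})$. By Eq. (3), this tends to $\frac12|\sum_k\psi_k\bar f_k|^2$. Fatou's lemma then gives $\langle f,Pf\rangle\ge\frac1{2\pi}\int_\Sigma|\sum_k\psi_k\bar f_k|^2dE$. The same argument on the right half-line bounds $\langle f,(1-P)f\rangle$, with $\bar\psi$ in place of $\psi$. By the spectral theorem the two lower bounds add up to $\|f\|^2$, so both are equalities. Hence

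$$
\langle c_j^\dagger c_k\rangle_{\rm NESS}=\tfrac12\delta_{jk}+\tfrac i2K_{jk},\qquad K_{jk}=\frac1{2\pi}\int_\Sigma s_{jk}(E)\,dE,\tag{5}
$$

where $s_{jk}=2\,\mathrm{Im}(\bar\psi_j\psi_k)$.

As a function of $k$, $s_{jk}$ solves the eigenvalue recurrence with $s_{jj}=0$ and $s_{j,j+1}=1/a_j$. It is therefore a *polynomial* in $E$, and this fact drives the solution. For example, the spin current is $a_jK_{j,j+1}=|\Sigma|/2\pi$, which reproduces both currents computed in Ref. [6].

### B. Spin correlations

Let $A_j=c_j^\dagger+c_j$ and $B_j=c_j^\dagger-c_j$. Equation (5) gives $\langle A_jA_k\rangle=-\langle B_jB_k\rangle=\delta_{jk}+iK_{jk}$ and $\langle B_jA_k\rangle=0$. For $k=j+n$ with $n>0$,

$$
\hat S_j^+\hat S_k^-=\tfrac14(A_j+B_j)\Big(\prod_{j<l<k}A_lB_l\Big)(A_k-B_k).
$$

Only the two terms with an even number of each type of operator survive. We separate the $A$'s from the $B$'s and apply Wick's theorem. Writing $\mathrm{Pf}[j,k]$ for the Pfaffian of $K$ on the sites $j,\dots,k$, we obtain

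$$
\langle\hat S_j^+\hat S_k^-\rangle_{\rm NESS}=\frac{i^n}{2}\times\begin{cases}\mathrm{Pf}[j,k-1]\,\mathrm{Pf}[j+1,k]&(n\text{ even}),\\ \mathrm{Pf}[j,k]\,\mathrm{Pf}[j+1,k-1]&(n\text{ odd}).\end{cases}\tag{6}
$$

These Pfaffians reduce to the Hankel determinants

$$
D_r=\det\Big(\int_\Sigma E^{k+l}dE\Big)_{k,l=0}^{r-1}=\frac1{r!}\int_{\Sigma^r}\prod_{k<l}(x_k-x_l)^2\,d^rx .\tag{7}
$$

The reduction is related to de Bruijn's integration formula [11], but a direct proof is short. Consider the sites $1,\dots,2r$. Let $u,v$ be the solutions fixed at the *central* bond by $(u_r,u_{r+1})=(1,0)$ and $(v_r,v_{r+1})=(0,1/a_r)$. Constancy of the Wronskian gives $s_{jk}=u_jv_k-v_ju_k$. For $0\le q<r$, the recurrence gives

$$
(u,v)_{r-q}=\frac{(-E)^q\,(1,0)}{a_{r-q}\cdots a_{r-1}}+\dots,\qquad (u,v)_{r+1+q}=\frac{(-E)^q\,(0,1)}{a_r\cdots a_{r+q}}+\dots,
$$

where the omitted terms have degree less than $q$.

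Order the sites as $r,r+1,r-1,r+2,\dots$, which is an even permutation. The matrix $\mathsf M$ expressing the vectors $(u,v)_j$ in the basis $(1,0),(0,1),(E,0),(0,E),\dots$ is then triangular. Moreover,

$$
2\pi K=\mathsf M\left[\mathsf D\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right]\mathsf M^T,
$$

where $\mathsf D$ is the moment matrix in Eq. (7). Taking Pfaffians gives

$$
\mathrm{Pf}[1,2r]=\frac{D_r}{(2\pi)^r}\prod_{l=1}^{2r-1}a_l^{-\min(l,\,2r-l)} .\tag{8}
$$

Let $\kappa$ be the logarithmic capacity of $\Sigma$, and define

$$
\tau_r(\Sigma)=\frac{D_r}{(2\pi)^r\kappa^{r^2}},\qquad\tau_0=1 .
$$

This quantity is unchanged by translating or rescaling $\Sigma$. Equations (6) and (8) give our first result. **For every reflectionless chain and every $n\ge1$,**

$$
\boxed{\;\langle\hat S_j^+\hat S_{j+n}^-\rangle_{\rm NESS}=\frac{i^n}{2}\,\Xi_{j,n}\,\tau_{\lfloor n/2\rfloor}(\Sigma)\,\tau_{\lceil n/2\rceil}(\Sigma)\;}\tag{9}
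$$

where

$$
\Xi_{j,n}=\prod_{l=0}^{n-1}\left(\frac{\kappa}{a_{j+l}}\right)^{\min(2l+1,\,2n-2l-1)} .\tag{10}
$$

The fields $b_j$ enter only through the set $\Sigma$. The function $\mathcal C^{xx}(n)=\langle\hat S^x_j\hat S^x_{j+n}\rangle$ is half the real part of Eq. (9). It vanishes for odd $n$ and has sign $(-1)^{n/2}$ for even $n$.

## III. Long-distance correlations from domain-wall initial state

We use two known results for a single interval. The first, for $\tau_r^0\equiv\tau_r([-2,2])$, is [12]

$$
\tau_r^0\sim\gamma_0\,r^{-1/4},\qquad\gamma_0=2^{1/12}e^{3\zeta'(-1)} .\tag{11}
$$

For the second, let $f$ be real analytic on the interval. Expand it as $f=\sum_{k\ge0}f_k\cos k\vartheta$, where $\cos\vartheta$ is the affine coordinate mapping the interval to $[-1,1]$. Let $D_r[e^f]$ denote Eq. (7) with weight $e^f$. Then [13]

$$
D_r[e^f]\sim D_r[1]\exp\Big(rf_0+\tfrac18\sum_{k\ge1}kf_k^2\Big).\tag{12}
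$$

### A. Staggered field and dimerized hopping

We treat both perturbations together, taking $J_j=J[1-(-1)^j\delta]$ and $b_j=(-1)^jm$. Here $0\le\delta<1$ and $(m,\delta)\ne(0,0)$. The spectrum is $[-E_+,-E_-]\cup[E_-,E_+]$, with

$$
E_+=\sqrt{m^2+J^2},\qquad E_-=\sqrt{m^2+J^2\delta^2},\qquad\kappa=\sqrt{a_0a_1}.
$$

The odd moments vanish, so the substitution $y=E^2$ gives

$$
D_r=D_{\lceil r/2\rceil}[y^{-1/2}]\;D_{\lfloor r/2\rfloor}[y^{1/2}].
$$

Both factors refer to the interval $[E_-^2,E_+^2]$, whose capacity is $\kappa^2$. On this interval, $y=\kappa^2|1+qe^{i\vartheta}|^2/q$ with $q=(E_+-E_-)/(E_++E_-)$. For $f=\pm\frac12\ln y$, we thus have $f_0=\pm\ln(\kappa/\sqrt q)$ and $|f_k|=q^k/k$. Equations (11) and (12) give

$$
\tau_r\sim\gamma_0^2\left(\frac2r\right)^{1/2}\frac{q^{[1-(-1)^r]/4}}{(1-q^2)^{1/4}}=\frac{\gamma_0^2}{\sqrt r}\,\frac{[E_++(-1)^rE_-]^{1/2}}{(E_+E_-)^{1/4}} .\tag{13}
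$$

For even $n$, the exponents in Eq. (10) are symmetric under $l\to n-1-l$, which exchanges the two types of bond. Hence $\Xi_{j,n}=1$, and

$$
\mathcal C^{xx}_{\rm NESS}(n)=\frac{2^{1/3}e^{12\zeta'(-1)}}{2n}\,\cos\frac{\pi n}{2}\;\frac{E_++E_-\cos\frac{\pi n}2}{\sqrt{E_+E_-}}\,[1+o(1)] .\tag{14}
$$

This proves the $1/n$ law of Ref. [6] and determines its amplitudes. The two branches described there, for $n/2$ even and odd, have amplitude ratio $(E_++E_-)/(E_+-E_-)$. The modulation written as $\cos(\pi n/4)$ in the ansatz of Ref. [6] should be $\cos(\pi n/2)$.

### B. Arbitrary period

Let $\Sigma$ consist of $N$ disjoint bands $I_i=[e_{2i-1},e_{2i}]$, and put $R(z)=\prod_{l=1}^{2N}(z-e_l)$. The equilibrium measure $\rho$ of $\Sigma$ has density $|T|/(\pi\sqrt{|R|})$. Here $T$ is the monic polynomial of degree $N-1$ for which $T/\sqrt{|R|}$ integrates to zero over every gap. Write $\omega_i=\rho(I_i)$.

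The logarithmic energy $\mathcal E(\mu)=-\iint\ln|x-x'|\,d\mu\,d\mu$ is positive definite on signed measures of total mass zero. Let $Q(\boldsymbol\nu)$ be its minimum over measures on $\Sigma$ with $\mu(I_i)=\nu_i$. Define

$$
\mathcal V=\int_{I_1\times\dots\times I_N}\prod_{i<k}(x_k-x_i)\prod_i\frac{dx_i}{\pi\sqrt{|R(x_i)|}},\qquad\mathcal S_r=\sum_{\substack{\mathbf r\in\mathbb Z^N\\ \sum r_i=r}}e^{-Q(\mathbf r-r\boldsymbol\omega)} .
$$

The theta series $\mathcal S_r$ is bounded above and below by positive constants. Appendix B proves that

$$
\tau_r\sim\mathcal A\,\mathcal S_r\,r^{-N/4},\qquad\mathcal A=\gamma_0^N\,\mathcal V^{-1/2}\prod_{l=1}^{2N}|T(e_l)|^{-1/8}.\tag{15}
$$

The power and theta factor in Eq. (15) belong to the multi-cut expansion of Borot and Guionnet [14]. Constants of this type appear in Chekhov's formal expansion for hard walls [15] and in rigorous work on related determinants [16]. We include a proof to fix the normalization, using tools that are needed below in any case.

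For a chain of period $p$, one has $\kappa^p=a_1\cdots a_p$ and $p\omega_i\in\mathbb Z$. The sequence $\ln(a_l/\kappa)$ is periodic with zero mean, so it is the second difference of a periodic sequence. Summing by parts twice in Eq. (10) shows that $\Xi_{j,n}$ has period $2p$ in $n$. Therefore, **for every periodic chain with $N$ bands,**

$$
\boxed{\;\langle\hat S_j^+\hat S_{j+n}^-\rangle_{\rm NESS}\sim\frac{i^n}{2}\,\mathcal A^2\,\Xi_{j,n}\,\mathcal S_{\lfloor n/2\rfloor}\mathcal S_{\lceil n/2\rceil}\left(\frac2n\right)^{N/2}\;}\tag{16}
$$

The factor multiplying $i^nn^{-N/2}$ is strictly positive and has period $2p$. The exponent counts bands, and it equals $p/2$ exactly when all gaps are open.

### C. Infinitely many gaps

The equilibrium measure assigns to each finite-band set a comb with one slit per gap. Appendix A shows that $\tau_r$ decreases whenever a slit is lengthened.

Suppose that $\Sigma$ has infinitely many gaps, and let $\Sigma_M$ be obtained by filling all but the first $M$ of them. Measure and capacity are continuous under decreasing limits of compact sets, so $\tau_r(\Sigma_M)\to\tau_r(\Sigma)$.

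Fix $N$, and delete from the comb of $\Sigma_M$ all slits except the first $N-1$. This can only increase $\tau_r$. By Eq. (A1), the remaining heights are bounded below uniformly in $M$, and we lower them to fixed positive values. The $N$ pieces of $\Sigma$ separated by these gaps have positive Lebesgue measure. By Eq. (A1) again, the slits stay apart from one another and from the walls. Along a subsequence their positions converge. Hence $\tau_r(\Sigma)\le\tau_r(\Sigma')$ for all $r$, where $\Sigma'$ is a fixed set with $N$ bands.

Since $N$ is arbitrary, Eq. (15) gives the following conclusion. **In a reflectionless chain with infinitely many gaps and bounded $\Xi_{j,n}$, the transverse correlations decay faster than every power of $n$.**

To find the rate, we need an estimate that is uniform in the number of gaps. Let $\Sigma$ have diameter $1$ and consist of $N$ bands, each of length at least $\ell$. Write $\ln_+x=\max(\ln x,0)$. Appendix C proves that, for every $\epsilon>0$ and $r\ge2$,

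$$
\Big|\ln\tau_r+\tfrac14\ln r+\tfrac14\sum_{\text{gaps }G}\ln_+(r|G|)\Big|\le\epsilon N\ln r+C_\epsilon N\ln(2/\ell),\tag{17}
$$

where $C_\epsilon$ depends only on $\epsilon$. The gaps may be arbitrarily small.

### D. Aubry-André chain

Take $J_j=J$ and $b_j=\lambda J\cos2\pi(\alpha j+\varphi)$, with $0<\lambda<1$. Assume that $\alpha$ is Diophantine, meaning $\mathrm{dist}(k\alpha,\mathbb Z)\ge c|k|^{-\nu}$ for some $c,\nu>0$ and all $k\neq0$. We use the following established facts.

1. The spectrum is independent of $\varphi$ and purely absolutely continuous for every $\varphi$. The integrated density of states is $\frac12$-Hölder continuous [17].
2. The Lyapunov exponent vanishes on $\Sigma$ [18]. The Thouless formula then gives $\kappa=J/2$, and the theorems of Kotani and Remling give Eq. (3) [19].
3. The gaps $G_k$ are labeled by $k\ne0$, and the integrated density of states equals $k\alpha$ modulo $1$ on $G_k$. Their widths lie between two decaying exponentials in $|k|$ [20].
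4. More precisely, $\ln|G_k|/|k|\to\ln\lambda$ as $|k|\to\infty$ [21].

In particular $\Xi_{j,n}=1$, so the correlation function is exactly independent of both $j$ and $\varphi$.

Rescale $\Sigma$ to have diameter $1$. Let $\tilde\Sigma$ retain only the gaps with $|k|\le C\ln r$, where $C$ is large enough that $|\tilde\Sigma\setminus\Sigma|\le r^{-6}$. This set has $N=O(\ln r)$ bands. The Diophantine condition and Hölder continuity show that their lengths are at least $\ell=c'(\ln r)^{-2\nu}$.

The ratio $D_r(\Sigma)/D_r(\tilde\Sigma)$ is the probability that the gas (7) on $\tilde\Sigma$ avoids $\tilde\Sigma\setminus\Sigma$. The density of this gas is the supremum of $p(x)^2/\|p\|^2_{L^2(\tilde\Sigma)}$ over polynomials of degree less than $r$. Expansion in the Legendre polynomials of the band containing $x$ bounds it by $r^2/\ell$. The ratio therefore tends to $1$.

To compare capacities, let $g$ be the Green function of the complement of $\Sigma$, and let $\tilde\rho$ be the equilibrium measure of $\tilde\Sigma$. On each band, $\tilde\rho$ is bounded by the arcsine law of that band. Thus

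$$
0\le\ln\frac{\tilde\kappa}{\kappa}=\int g\,d\tilde\rho\le C\tilde\rho(\tilde\Sigma\setminus\Sigma)\le CN(r^{-6}/\ell)^{1/2}=o(r^{-2}).
$$

It follows that $\tau_r(\Sigma)\sim\tau_r(\tilde\Sigma)$.

The error in Eq. (17) is now $\epsilon\,O(\ln^2r)+O(\ln r\ln\ln r)$. Since $\epsilon$ is arbitrary, Eq. (9) gives

$$
\ln\big|\langle\hat S_j^+\hat S_{j+n}^-\rangle_{\rm NESS}\big|=-\frac12\sum_{k\ne0}\ln_+\frac{n|G_k|}{J}+o(\ln^2n).\tag{18}
$$

Fact 3 already shows that the sum is of order $\ln^2n$. Fact 4 shows that it is asymptotic to $\ln^2n/\ln(1/\lambda)$. Therefore, **for every phase $\varphi$,**

$$
\boxed{\;\lim_{n\to\infty}\frac{\ln|\langle\hat S_j^+\hat S_{j+n}^-\rangle_{\rm NESS}|}{\ln^2n}=-\frac1{2\ln(1/\lambda)}\;}\tag{19}
$$

The same limit holds for $\mathcal C^{xx}_{\rm NESS}(n)$ along even $n$.

## IV. Discussion

The power laws observed in Ref. [6] are the two-band case of Eq. (16). They occur for every periodic modulation, and their exponent depends only on the number of open gaps. Ballistic transport alone does not guarantee them. The Aubry-André chain carries the nonzero current $|\Sigma|/2\pi$, but its correlations fall off faster than any power and more slowly than any stretched exponential. At distance $n$, about $2\ln n/\ln(1/\lambda)$ of its gaps are resolved, and each raises the effective exponent by $\frac12$.

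The purity of the initial state also matters. If the halves are prepared in mixed product states with magnetizations $\pm m_0$, then $K$ becomes $2m_0K$. Equation (9) is multiplied by exactly $(2m_0)^n$.

Our results concern the NESS at the center of the front in a noninteracting chain. We have not treated the states on rays $j/t\ne0$ or the corrections to Eq. (19). On other rays the real part of the fermion correlation matrix is no longer trivial, and the factorization (6) fails.

## Appendix A: Lengthening a slit

Let $\mathbb P_\Sigma$ and $\mathbb E_\Sigma$ refer to the gas of $r$ particles with the weight in Eq. (7). It is a determinantal process whose kernel is the projection $\Pi$ onto polynomials of degree less than $r$ in $L^2(\Sigma)$. In the appendices, $\Sigma$ is a finite union of intervals.

### 1. Combs

Define

$$
g(z)=\int\ln|z-x|\,d\rho-\ln\kappa,\qquad W(z)=\int\frac{d\rho}{z-x}=\frac{T(z)}{\sqrt{R(z)}} .
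$$

The polynomial $T$ has one zero $z_i$ in each gap $G_i$. The function

$$
\Theta(z)=\pi+i\int\ln\frac{z-x}{\kappa}\,d\rho(x)
$$

maps the upper half-plane conformally onto a comb. This is the half-strip $0<\mathrm{Re}\,\Theta<\pi$, $\mathrm{Im}\,\Theta>0$, with vertical slits of heights $h_i=g(z_i)$ based at $\theta_i^*=\pi(\omega_1+\dots+\omega_i)$. Every such comb arises from a set that is unique up to affine maps and depends continuously on the comb [22]. A point $x\in\Sigma$ has the coordinate $\theta=\pi\rho((-\infty,x])$.

If $\Sigma\subset\Sigma'$, then $g\ge g'$ everywhere and $\rho\ge\rho'$ on $\Sigma$. The Green function of $[-b,-a]\cup[a,b]$ has its maximum over the gap at the origin, where it equals $\frac12\ln\frac{b+a}{b-a}$. We compare $\Sigma$ with sets of this form and with its convex hull. If $\Sigma$ has diameter at most $d$ and bands of length at least $\ell$, this gives

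$$
\frac{|G_i|}{2d}\le h_i\le\frac{|G_i|}{2\ell},\qquad\frac{d\rho}{dx}\ge\frac2{\pi d}\quad\text{on }\Sigma .\tag{A1}
$$

### 2. Monotonicity

Lengthen slit $i$ while keeping $\kappa$ and the other slits fixed, and write $c=z_i$. The map $-2\cos\Theta$ sends the half-strip to the half-plane, so this is a chordal Loewner evolution [23]. With suitable choices of time and origin, every point with fixed $\Theta$ moves according to

$$
\dot x=\frac1{x-c}.\tag{A2}
$$

It follows that $\partial_t\ln|x-x'|=-[(x-c)(x'-c)]^{-1}$ and $\partial_t\ln(dx/d\theta)=-(x-c)^{-2}$.

In the coordinates $\theta_k$, the weight of the gas is $\mathcal W=\prod_{k<l}(x_k-x_l)^2\prod_k dx_k/d\theta_k$. With $X(z)=\sum_k(z-x_k)^{-1}$, we obtain

$$
\partial_t\ln\mathcal W=-X(c)^2,\qquad\partial_t\ln\tau_r=-\mathbb E_\Sigma X(c)^2\le0 .\tag{A3}
$$

The weight thus decreases for every configuration. By continuity, this includes growth from height zero.

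### 3. Separating the bands

We next express the gas as independent gases weighted by a quadratic functional. This follows an idea used for Coulomb gases in the plane by Johansson and collaborators [24].

Let $\rho_i=\rho|_{I_i}/\omega_i$, $\vartheta_i(x)=\pi\rho_i((-\infty,x])$ and $y_i=-2\cos\vartheta_i$. Since $T$ does not vanish on $\Sigma$, the map $y_i:I_i\to[-2,2]$ is an analytic diffeomorphism, including at the endpoints. Define

$$
L(x,x')=\ln|x-x'|-\sum_i\mathbf 1_{x,x'\in I_i}\ln|y_i(x)-y_i(x')| .
$$

This kernel is analytic on each $I_i\times I_j$, and $L(x,x)=\ln(dx/dy_i)$. Also $\int L(x,x')\,d\rho(x')=\ln\kappa$, because the arcsine law on $[-2,2]$ has zero potential there.

Put $\mu=\sum_k\delta_{x_k}-r\rho$ and $\mathcal L(\mu)=\iint L\,d\mu\,d\mu$. Then $\sum_{k,l}L(x_k,x_l)=r^2\ln\kappa+\mathcal L(\mu)$. Changing variables in Eq. (7) gives, for any bounded observable $\Phi$,

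$$
\tau_r\,\mathbb E_\Sigma\Phi=\sum_{r_1+\dots+r_N=r}\Big(\prod_i\tau^0_{r_i}\Big)\,\mathbb E^0_{\mathbf r}\big[\Phi\,e^{\mathcal L(\mu)}\big].\tag{A4}
$$

Here $\mathbb E^0_{\mathbf r}$ refers to independent gases of $r_i$ particles on $[-2,2]$, transported to the bands by $y_i^{-1}$.

Define the modes $\mu_{ik}=\int_{I_i}\cos k\vartheta_i\,d\mu$. The expansion $-\ln|y-y'|=\sum_{k\ge1}\frac2k\cos k\vartheta\cos k\vartheta'$ gives, on measures of finite energy,

$$
\mathcal L=\mathcal E_0-\mathcal E,\qquad\mathcal E_0(\mu)=\sum_i\sum_{k\ge1}\frac2k\mu_{ik}^2 .\tag{A5}
$$

At fixed angles $\vartheta_i$, the flow (A2) gives

$$
\partial_t\mathcal L(\mu)=-\Big(\int\frac{d\mu}{c-x}\Big)^2 .\tag{A6}
$$

Now let all heights tend to infinity. For any band $I$, $h_i$ is at most the Green function of $I$ evaluated at $z_i$. Hence $\mathrm{dist}(z_i,I)/|I|\to\infty$, and the other bands lie still farther from $I$ than the adjacent zeros do.

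On any fixed complex neighborhood of the rescaled band, each factor of $T$, and each factor of $R$ belonging to another band, becomes constant up to a relative error $o(1)$. The maps $y_i$ become affine. On each product of bands, $L$ then differs from a constant by a function that tends to zero analytically.

Call a measure *neutral* if it has zero mass on every band. We have shown that $\mathcal L\to0$ on neutral measures. Since $\mathcal L$ decreases along the flow, for the original set

$$
\mathcal L(\mu)\ge0\qquad\text{for neutral }\mu .\tag{A7}
$$

## Appendix B: Fixed number of bands

We prove Eq. (15). Constants in this appendix may depend on $\Sigma$, but not on $r$.

### 1. Bounded fluctuations

We first show that $\mathbb E_\Sigma|X(z)-rW(z)|^2\le C$, locally uniformly off $\Sigma$. The variance of $X(z)$ is the squared Hilbert-Schmidt norm of $(1-\Pi)(z-x)^{-1}\Pi$. This operator has rank one, so the variance is at most $\mathrm{dist}(z,\Sigma)^{-2}$.

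For the mean, consider

$$
v(z)=\mathbb E_\Sigma\sum_k\ln|z-x_k|-r[g(z)+\ln\kappa].
$$

It is harmonic off $\Sigma$ and vanishes at infinity. Heine's formula gives

$$
\mathbb E_\Sigma\prod_k|z-x_k|^2=\frac{D_{r+1}}{D_r}\sup_{\deg p\le r}\frac{|p(z)|^2}{\|p\|^2_{L^2(\Sigma)}} .
$$

The ratio $D_{r+1}/D_r$ is the least squared norm of a monic polynomial of degree $r$. By Widom's bound on Chebyshev polynomials [25], it is at most $C\kappa^{2r}$.

Let $\rho_z$ be harmonic measure seen from $z$. Subharmonicity and Jensen's inequality give

$$
\ln|p(z)|^2-2rg(z)\le\int\ln|p|^2d\rho_z\le\ln\|p\|^2+\int\ln\frac{d\rho_z}{dx}\,d\rho_z .
$$

The last term is locally bounded above, since $\rho_z\le C\rho$. Another use of Jensen's inequality shows that $v$ is locally bounded above. Since $v(\infty)=0$, Harnack's inequality bounds $v$ and its gradient locally. This proves the claim.

Writing $\mu_{ik}$ as a contour integral of $X-rW$ close to $I_i$, we obtain $\mathbb E_\Sigma\mu_{ik}^2\le C_\epsilon e^{\epsilon k}$ for every $\epsilon>0$. The same argument applies to the single-interval gases.

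### 2. Gaussian limit

The cosine coefficients of $L$ are bounded by $Ce^{-\gamma(k+l)}$ for some $\gamma>0$. Thus $\mathcal L$ is a bounded quadratic form for the norm $\|\mu\|^2=\sum_{i}\sum_{k\ge0}e^{-\gamma k}\mu_{ik}^2$, and $\mathbb E_\Sigma\|\mu\|^2\le C$.

In Eq. (A4), take $\Phi=\Phi_0(\|\mu\|/M)$, where $\Phi_0$ is a continuous decreasing cutoff equal to $1$ on $[0,1]$ and $0$ beyond $2$. Then $\mathbb E_\Sigma\Phi\ge1-C/M^2$. Only boundedly many fillings contribute, since $\mu_{i0}=r_i-r\omega_i\equiv\nu_i$.

Pass to a subsequence on which $r\boldsymbol\omega$ converges modulo $\mathbb Z^N$. By Eq. (12), under $\mathbb E^0_{\mathbf r}$ the modes with $k\ge1$ converge to independent centered Gaussians of variance $k/4$. The moment bounds give convergence in law in the norm $\|\cdot\|$. The limiting Gaussian has weight $e^{-\mathcal E_0}$.

Let $r\to\infty$, and then let $M\to\infty$ by monotone convergence. Using Eq. (A5) and completing the square, the Gaussian average of $e^{\mathcal L}$ at fixed $\boldsymbol\nu$ is $\mathcal Fe^{-Q(\boldsymbol\nu)}$. Here

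$$
\mathcal F=\det(1-\mathcal E_0^{-1}\mathcal L)^{-1/2}
$$

is computed on neutral measures. It is finite because $\mathcal E_0^{-1}\mathcal L$ is trace class and $\mathcal E$ is positive definite. Every subsequence has a further subsequence of the chosen kind, so Eq. (11) gives

$$
\tau_r\sim\mathcal F\,\mathcal S_r\prod_i\gamma_0(r\omega_i)^{-1/4}.\tag{B1}
$$

### 3. The constant

By Eq. (A6), $-\partial_t\ln\mathcal F$ is the variance of $\int d\mu/(c-x)$ for the Gaussian weight $e^{-\mathcal E}$ on neutral measures. This variance equals $w(c)$, where $w$ is the Stieltjes transform of the neutral measure $\mu_*$ satisfying

$$
-2\int\ln|x-x'|\,d\mu_*(x')=\frac1{c-x}+\text{const}
$$

on each band. Differentiating gives $w_++w_-=-(x-c)^{-2}$ on $\Sigma$. Put $\beta(z)=R'(z)/2R(z)$. The solution is

$$
w(z)=\frac{\sqrt{R(c)}}{2\sqrt{R(z)}}\left[\frac{1+\beta(c)(z-c)}{(z-c)^2}-q(z)\right]-\frac1{2(z-c)^2},
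$$

where the polynomial $q$, of degree less than $N$, makes the periods around all bands vanish. Expanding at $c$ gives

$$
\partial_t\ln\mathcal F=-w(c)=\tfrac12q(c)+\tfrac14\left[\beta(c)^2+\beta'(c)\right].\tag{B2}
$$

Up to a constant factor, $\mathcal V$ is the determinant of the periods of $z^j/\sqrt R$ for $0\le j<N$. For a fixed polynomial $p$, Eq. (A2) gives

$$
\partial_t\frac p{\sqrt R}+\partial_z\frac p{(z-c)\sqrt R}=\frac1{\sqrt R}\left[\frac{p'-\beta(c)p}{z-c}-\frac p{(z-c)^2}\right].
$$

The $z$ derivative has no periods. Use the basis $p=(z-c)^j$, with $c$ frozen. For $j\ge1$, the bracket is a polynomial of degree less than $j$. For $j=0$, it yields the same periods as $-q$. Taking the trace gives

$$
\partial_t\ln\mathcal V=-q(c).\tag{B3}
$$

The zeros $z_j$ with $j\ne i$ obey Eq. (A2). Put $\sigma=\sum_{j\ne i}(c-z_j)^{-1}$. Dividing the transport equation $\partial_tW+\partial_z[W/(z-c)]=0$ by $W$ and taking the residue at $c$ gives $\dot c=\sigma-\beta(c)$. Hence, with $\beta$ and $\beta'$ evaluated at $c$,

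$$
\partial_t\sum_l\ln|T(e_l)|=-2\beta\sigma-2\beta'+2\beta\dot c=-2(\beta^2+\beta').\tag{B4}
$$

Equations (B2)–(B4) show that $\mathcal F\,\mathcal V^{1/2}\prod_l|T(e_l)|^{1/8}$ is independent of the heights.

When all heights tend to infinity, Appendix A gives $\mathcal F\to1$. Choosing points $x_i\in I_i$, it also gives

$$
\mathcal V\sim\prod_{i<k}|x_i-x_k|^{-1},\qquad|T(e_{2i-1})|\sim|T(e_{2i})|\sim\omega_i\prod_{k\ne i}|x_i-x_k| .
$$

The invariant therefore equals $\prod_i\omega_i^{1/4}$. Substitution in Eq. (B1) proves Eq. (15).

## Appendix C: Growing number of bands

We prove Eq. (17). Constants are now independent of $\Sigma$ and $r$. Note that $N\le1/\ell$. By Eq. (A1), the slits are at distance at least $2\ell$ from one another and from the walls.

The proof uses a lower bound on the rate at which a growing slit reduces $\tau_r$. Lowering the slits then bounds $\tau_r$ from above. Raising them to a height where a rough estimate is accurate bounds it from below.

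### 1. A rough lower bound

We claim that

$$
\ln\tau_r\ge-\frac N4\ln r-CN\ln(2/\ell).\tag{C1}
$$

Choose the fillings by $r_1+\dots+r_i=\lfloor r(\omega_1+\dots+\omega_i)+U\rfloor$, with $U$ uniform in $[0,1)$. Each $r_i$ is then $\lfloor r\omega_i\rfloor$ or $\lfloor r\omega_i\rfloor+1$, and $\nu_i=r_i-r\omega_i$ has mean zero.

Write $\mu=\mu^0+\eta$, where $\eta=\sum_i\nu_i\rho_i$ and $\mu^0$ is neutral. Keep the chosen term in Eq. (A4). Equations (A5) and (A7), followed by Jensen's inequality, give

$$
\ln\tau_r\ge\sum_i\ln\tau^0_{r_i}-2\mathcal E(\mathbb E^0_{\mathbf r}\mu^0,\eta)-\mathcal E(\eta),
$$

where $\mathcal E(\cdot,\cdot)$ is the associated bilinear form.

Decompose $\mathbb E^0_{\mathbf r}\mu^0=\bar\mu+\zeta$, where $\bar\mu$ is its value for the fillings $\lfloor r\omega_i\rfloor$. The term containing $\bar\mu$ vanishes after averaging over $U$. On each band, $\zeta$ is either zero or

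$$
\left[(k+\tfrac12)P_k(\cos\vartheta)^2\sin\vartheta-\pi^{-1}\right]d\vartheta,\qquad k=\lfloor r\omega_i\rfloor,
$$

with $P_k$ a Legendre polynomial. This density is uniformly bounded by Bernstein's inequality [26]. Thus $\mathcal E(\zeta)\le\mathcal E_0(\zeta)\le CN$. We also have $2|\mathcal E(\zeta,\eta)|\le\mathcal E(\zeta)+\mathcal E(\eta)$.

It remains to bound $\mathcal E(\eta)$. The function $u(x)=\eta((-\infty,x])$ is supported in an interval of length $1$. It satisfies $|u|\le1$ and has total variation at most $N$. Comparison of $\rho$ with the arcsine law of each band gives $|u(x+s)-u(x)|\le C\ell^{-3/2}s^{1/2}$. By Plancherel's theorem,

$$
\mathcal E(\eta)=\int_0^\infty\frac{\|u(\cdot+s)-u\|_2^2}{s^2}\,ds\le C+N\int_0^1\min(2,C\ell^{-3/2}s^{1/2})\frac{ds}s\le CN\ln(2/\ell).
$$

Together with Eq. (11), this proves Eq. (C1).

### 2. Rigidity

Let $\mathbb P_{\rm SO}$ be the law on $[0,\pi]^r$ with weight $\prod_{k<l}(2\cos\theta_k-2\cos\theta_l)^2$. Its partition function, including the factor $1/r!$, is $\frac12(2\pi)^r$. With an additional factor $\prod_k4\sin^2\theta_k$, the partition function is $(2\pi)^r$. Both values follow from the norms of Chebyshev polynomials.

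The gas on $[-2,2]$ has the additional factor $\prod_k2\sin\theta_k$. For any event $\Omega$ expressed in the coordinates $\theta_k$, the pointwise monotonicity (A3) and the Cauchy-Schwarz inequality give

$$
\tau_r\,\mathbb P_\Sigma(\Omega)\le\tau_r^0\,\mathbb P_{[-2,2]}(\Omega)\le\mathbb P_{\rm SO}(\Omega)^{1/2}.\tag{C2}
$$

The law $\mathbb P_{\rm SO}$ is determinantal, with kernel $\frac1\pi[1+2\sum_{k=1}^{r-1}\cos k\theta\cos k\theta']$. The kernel is bounded by $C\min(r,|\theta-\theta'|^{-1})$. The count $\mathcal N(\theta)=\#\{k:\theta_k\le\theta\}$ therefore has variance $O(\ln r)$, and its mean is $r\theta/\pi+O(1)$. This count is distributed as a sum of independent Bernoulli variables [27].

Bernstein's tail bound and a union bound over $\theta\in\pi\mathbb Z/r$ show that $\sup_\theta|\mathcal N(\theta)-r\theta/\pi|$ exceeds $s\ge C\ln r$ with probability at most $Cre^{-cs}$. Equation (C2) then has the following consequence. Whenever $\ln\tau_r\ge-CN\ln(r/\ell)$, we can choose $\Lambda=C'N\ln(r/\ell)$ so that

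$$
\mathbb P_\Sigma\Big(\sup_\theta|\mathcal N(\theta)-r\theta/\pi|>\Lambda\Big)\le r^{-3}.\tag{C3}
$$

### 3. The cost of one slit

Consider any comb with separation at least $2\ell$ for which Eq. (C3) holds. We claim that for each $\epsilon>0$ there is a constant $M\ge8$ such that a slit of height $h$ satisfies

$$
-h\,\partial_h\ln\tau_r\ge\tfrac14-\epsilon\qquad\text{when}\qquad h_-\equiv\frac{M\Lambda}r\le h\le h_+\equiv\frac{\ell^2}M .\tag{C4}
$$

Let the slit be based at $\theta^*$, and put $\varpi=\sqrt{(\Theta-\theta^*)^2+h^2}$. By reflection, $z=F(\varpi)$ is univalent in $|\varpi|<\ell$, whatever the other heights may be. Also $F(0)=c$. Koebe's distortion theorem gives

$$
\xi\equiv\frac{z-c}{hF'(0)}=\frac\varpi h\left[1+O(|\varpi|/\ell)\right]\qquad(|\varpi|\le\ell/2).\tag{C5}
$$

In the gap, $g=\sqrt{h^2-\varpi^2}$. Equation (A2) gives $\dot h=-g''(c)=1/[hF'(0)^2]$. Consequently, Eq. (A3) becomes

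$$
-h\,\partial_h\ln\tau_r=\mathbb E_\Sigma Z^2,\qquad Z=\sum_k\xi_k^{-1}.
$$

Fix a smooth function $\phi$ with compact support in $|\xi|>1$. For large $M$, its support lies inside the two bands adjacent to the gap. Define

$$
Y_\phi=\sum_{k,l}\phi[\xi_k,\xi_l],\qquad\phi[\xi,\xi']=\frac{\phi(\xi)-\phi(\xi')}{\xi-\xi'},
$$

with $\phi'$ on the diagonal. Integration by parts gives the loop equation

$$
\mathbb E_\Sigma[\Phi Y_\phi]=-\mathbb E_\Sigma\sum_k\phi(\xi_k)\,\partial_k\Phi .
$$

In particular, $\mathbb E_\Sigma Y_\phi=0$. Direct differentiation gives $\sum_k\phi(\xi_k)\partial_kY_\phi=Y_{\phi\phi'}-\sum_{k,l}\phi[\xi_k,\xi_l]^2$. Taking $\Phi=Z$ and $\Phi=Y_\phi$, and applying the Cauchy-Schwarz inequality, we find

$$
\mathbb E_\Sigma Z^2\ge\frac{\big(\mathbb E_\Sigma\sum_k\phi(\xi_k)\xi_k^{-2}\big)^2}{\mathbb E_\Sigma\sum_{k,l}\phi[\xi_k,\xi_l]^2}.\tag{C6}
$$

Outside the exceptional event in Eq. (C3), counting errors are at most $rh/M$. By Eq. (C5), as $M\to\infty$ the measure $(rh)^{-1}\sum_k\delta_{\xi_k}$ converges weakly on bounded sets to

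$$
d\varsigma=\frac{|\xi|\,d\xi}{\pi\sqrt{\xi^2-1}}\qquad(|\xi|>1).
$$

The convergence is uniform over all admissible combs and configurations.

For $B\ge2$, the same counting estimate gives

$$
\frac1{rh}\sum_{|\xi_k|>B}\xi_k^{-2}\le\frac CB+\frac{Ch}{\ell^2}.
$$

The last term accounts for particles outside the range of Eq. (C5), for which $|\xi_k|\ge c'\ell/h$. This controls the tail of the denominator in Eq. (C6). The exceptional event contributes at most $C_\phi/r$ to either expectation. The right side of Eq. (C6) thus converges uniformly to

$$
\Big(\int\phi\,\xi^{-2}d\varsigma\Big)^2\Big/\iint\phi[\xi,\xi']^2\,d\varsigma\,d\varsigma .\tag{C7}
$$

Now take $\phi_*=1-\xi^{-2}$, for which $\phi_*[\xi,\xi']=(\xi+\xi')/(\xi\xi')^2$. Since $\int\xi^{-2}d\varsigma=1$ and $\int\xi^{-4}d\varsigma=\frac12$, the quotient (C7) equals $\frac14$.

Admissible functions approach this value. Near $\pm1$, where $\phi_*$ vanishes, cut it off with bounded Lipschitz constant and use dominated convergence. At infinity, use a cutoff linear in $\ln|\xi|$ between $B$ and $B^2$. Its own double integral in Eq. (C7) is $O(1/\ln B)$, so the effect vanishes as $B\to\infty$. Smoothing completes the approximation. Choosing $\phi$ first and then $M$ proves Eq. (C4).

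### 4. Upper and lower bounds

First lower the slits of $\Sigma$ to zero, one at a time. The separation is unchanged and $\tau_r$ increases. Equations (C1) and (C3) therefore hold throughout. Integrating Eq. (C4), and using monotonicity outside its range, gives

$$
\ln\tau_r(\Sigma)\le\ln\tau_r^0-(\tfrac14-\epsilon)\sum_i\ln_+\frac{\min(h_i,h_+)}{h_-}.\tag{C8}
$$

Next, starting again from $\Sigma$, raise every slit shorter than $h_+$ to that height. Call the resulting set $\Sigma^+$. Under Eq. (A2), no distance changes by more than the increase in the width of the growing gap. As long as the diameter is at most $2$, Eq. (A1) bounds that width by $4h_+$. The total change is at most $4Nh_+\le\ell/2$. By continuity, the diameter does stay below $2$, and all bands remain at least $\ell/2$ long.

After rescaling, Eq. (C1) applies to $\Sigma^+$. By monotonicity, Eq. (C3) holds for all intermediate sets, with a suitable universal choice of $C'$. Integrating Eq. (C4) now gives

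$$
\ln\tau_r(\Sigma)\ge-\frac N4\ln r-CN\ln(2/\ell)+(\tfrac14-\epsilon)\sum_i\ln_+\frac{h_+}{\max(h_i,h_-)}.\tag{C9}
$$

By Eq. (A1), the summands in Eqs. (C8) and (C9) equal $\ln_+(r|G_i|)$ and $\ln r-\ln_+(r|G_i|)$, respectively, up to errors $O(\ln\ln(3r)+\ln(2M/\ell))$. There are $N-1$ summands. Using Eq. (11) and absorbing $\ln\ln(3r)$ into $\epsilon\ln r+C_\epsilon$ proves Eq. (17).
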